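\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Permanence for the diffusive Hutchinson equation\\[1mm]
and its sharp delay threshold on the line}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent{\it Suggested running head:} Permanence for the diffusive Hutchinson equation

\begin{abstract}
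We study the nonnegative solutions of the diffusive Hutchinson (or delayed Fisher--KPP) equation $u_t=\Delta u+u(1-u(x,t-\tau))$. Without diffusion all solutions are bounded, but with diffusion a large delay can produce unbounded ones. We determine the critical delay on the real line: the equation is permanent if $\tau<\pi$, and it has exponentially growing solutions if $\tau>\pi$. In the latter case, the supremum of the growth rates is exactly $1-\pi/\tau$. In any dimension, in the whole space or in a bounded domain, we prove permanence for $\tau<12/7$. This range does not depend on the domain and contains the range $\tau<\pi/2$ where the positive equilibrium is linearly stable. The proofs exploit the monotone character of the linear part, through comparison with auxiliary cooperative problems. As an application, in both permanent regimes a localized population spreads with speed $2$.
\end{abstract}

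\section{Introduction}

The delayed logistic equation of Hutchinson is the basic model for a population whose self-regulation responds to past densities. When individuals also disperse at random, it becomes
$$U_t=d\,\Delta U+rU\big(1-U(x,t-h)/U_*\big),\qquad d,r,h,U_*>0.$$
This is one of the standard examples in the theory of partial functional differential equations \cite{Wu}. On the real line it is known as the delayed Fisher--KPP equation, and its travelling waves have received much attention, see e.g.\ \cite{DN,HT}. After a scaling of time, space and density, it reads
\begin{equation}\label{eq}
u_t(x,t)=\Delta u(x,t)+u(x,t)\big(1-u(x,t-\tau)\big),\qquad x\in\Omega,\ t>0,
\end{equation}
where $\tau=rh$ and the diffusion coefficient has been absorbed in the size of $\Omega$.

The problem addressed here is to decide {\it for which delays the solutions of \eqref{eq} remain bounded}. For solutions that do not depend on $x$, Wright \cite{Wright} proved that $\limsup_{t\to\infty}u(t)\le e^\tau$ for every $\tau$. His argument compares the density at a maximum with the density one delay earlier. It breaks down under diffusion, since the individuals found at a maximum may have arrived from elsewhere. The difficulty is a real one. Luckhaus \cite{Luck} showed that solutions are bounded in a bounded interval, whereas in domains of higher dimension this holds, in general, only if the delay is not too large. Friesecke constructed large sets of exponentially growing solutions for large delay \cite{Fr1}, and proved convergence to equilibria for small delay \cite{Fr2}. To our knowledge, the delay at which boundedness is lost has not been determined in any setting. In particular, it has remained open on the real line, where the result for bounded intervals does not apply.

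We solve this problem for $\Omega=\R$, where {\it the critical delay is $\tau=\pi$}. For $\tau<\pi$, equation \eqref{eq} is permanent. For $\tau>\pi$, it has solutions that grow faster than $e^{\sigma t}$ for any given $\sigma<1-\pi/\tau$, and no solution has a growth rate larger than $1-\pi/\tau$. The critical delay is twice the value $\pi/2$ at which the equilibrium $u=1$ loses its linear stability. In arbitrary dimension we obtain permanence for $\tau<12/7$, whatever the domain. Thus blow-up at infinite time never coexists with a linearly stable equilibrium. We do not decide boundedness at $\tau=\pi$ itself, nor do we find the exact threshold in dimension two or higher.

The persistence step is motivated by the work of Faria, Obaya and Sanz \cite{FOS} on systems $x'(t)=A(t)x(t)+f(t,x_t)$ with $A(t)$ cooperative and $f$ bounded and non-monotone. Their idea is to let the cooperative linear part do the work. Its exponential stability gives dissipativity. Persistence then follows by comparison with an auxiliary cooperative system, which is estimated on successive intervals of length $\tau$. Their theorems do not cover \eqref{eq}, because the linear part $\Delta+1$ is unstable and the delayed term is unbounded. However, at large amplitudes the delayed term acts as an absorbing obstacle, which occupies the region where the population was present $\tau$ units of time before. This leads to a family of {\it linear cooperative} non-autonomous problems, and \eqref{eq} is dissipative if that family is exponentially stable. On the line, the optimal growth exponent of the family can be computed, and it equals $1-\pi/\tau$.

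The paper is organized as follows. Section 2 collects some consequences of the positivity of the heat semigroup. In Section 3 we work in any dimension: we prove dissipativity for $\tau<12/7$, and show that dissipativity implies permanence and determines the spreading speed. Section 4 contains the sharp results on the line, an example in a planar domain and some open problems.

\section{Preliminaries}

Throughout, $\Omega$ is either $\R^N$, or a bounded domain of $\R^N$ with smooth boundary, on which we impose the homogeneous Neumann condition. We denote by $S(t)$ the heat semigroup on $\Omega$, by $p_t(x,y)$ its kernel and by $\|\cdot\|_\infty$ the supremum norm in $x$. We write $u(t)=u(\cdot,t)$ and $y^+=\max\{y,0\}$.

Initial conditions are taken in the set $C^+$ of bounded, continuous and nonnegative functions on $\overline\Omega\times[-\tau,0]$, or in
$$C_0=\{\varphi\in C^+:\ \inf\nolimits_x\varphi(x,0)>0\}.$$
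On each interval $[n\tau,(n+1)\tau]$, equation \eqref{eq} is linear, with a bounded and continuous coefficient. Hence each $\varphi\in C^+$ defines a unique mild solution on $[0,\infty)$ which is bounded on bounded time intervals. These are the solutions considered below. By parabolic regularity \cite{Lieb}, $u$ is a strong solution for $t>0$, so the comparison principle applies to it. It is classical for $t>\tau$, with $u_t$, $\nabla u$ and $\Delta u$ bounded on $\overline\Omega\times[t_1,t_2]$ if $\tau<t_1<t_2$. Comparison with linear equations gives, for $t\ge s\ge0$,
\begin{equation}\label{up}
0\le u(t)\le e^{t-s}S(t-s)u(s),
\end{equation}
\begin{equation}\label{low}
u(t)\ge e^{-L(t-s)}S(t-s)u(s)\quad\mbox{if }u\le L\mbox{ on }\overline\Omega\times[s-\tau,t-\tau].
\end{equation}

The first lemma bounds the delayed term by an instantaneous one.

\begin{lem}\label{lemH}
For each $L>0$ there is $K=K(L,\tau,\Omega)>0$ with the following property. If $u$ is a solution, $t\ge2\tau+1$ and $u\le L$ on $\overline\Omega\times[t-2\tau-1,t]$, then $u(t-\tau)\le Ku(t)$.
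\end{lem}

\begin{proof}
There is $C>0$ such that $p_1\le Cp_{\tau+1}$. In $\R^N$ one may take $C=(\tau+1)^{N/2}$, and in a bounded domain both kernels are continuous and positive on $\overline\Omega\times\overline\Omega$. With $f=u(t-\tau-1)$, \eqref{up} and \eqref{low} yield
$$u(t-\tau)\le eS(1)f\le eC\,S(\tau+1)f\le Ce^{1+L(\tau+1)}u(t).\qedhere$$
\end{proof}

The next two lemmas are standard, and will be needed only in dimension one.

\begin{lem}\label{lemC}
Let $\Omega=\R$ and $T>0$, and let $u_n$ be solutions with $u_n(0)\le M_n$, where $M_n>0$. Then a subsequence of $(u_n/M_n)$ converges a.e.\ in $\R\times(0,T)$.
\end{lem}

\begin{proof}
The functions $V_n=e^{-t}u_n/M_n$ satisfy $0\le V_n\le1$ and $\partial_tV_n\le\partial_x^2V_n$. For $\delta\in(0,T)$, put $W_n(t)=S(\delta)V_n(t)$. Then $0\le W_n\le1$, $|\partial_xW_n|\le C_\delta$ and $\partial_tW_n\le\partial_x^2W_n\le C_\delta$. So $(W_n)$ has locally bounded variation, uniformly in $n$, and is precompact in $L^1(\zeta\,dx\,dt)$ on $\R\times(0,T)$, where $\zeta(x)=e^{-|x|}$. By \eqref{up}, $W_n(t)\ge V_n(t+\delta)$. Since $S(\delta)$ is symmetric,
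$$\int_0^{T-\delta}\!\!\int_\R\zeta\,|W_n(t)-V_n(t+\delta)|\,dx\,dt\le T\|S(\delta)\zeta-\zeta\|_{L^1}+2\delta.$$
The right-hand side tends to $0$ with $\delta$ and does not depend on $n$. Hence $(V_n)$ is precompact in $L^1(\zeta\,dx\,dt)$ as well.
\end{proof}

For a bounded open interval $I$, let $S_I(t)$ be the heat semigroup on $I$ with Dirichlet conditions. It acts on functions on $\R$ by restriction to $I$ and extension by zero. The following estimate is an instance of Davies' method of exponential weights \cite{Davies}.

\begin{lem}\label{lemD}
For $\kappa\in\R$ and $t\ge0$,
$$\|e^{\kappa x}S_I(t)f\|_{L^2}\le\exp\big((\kappa^2-\pi^2/|I|^2)t\big)\,\|e^{\kappa x}f\|_{L^2}.$$
\end{lem}

\begin{proof}
The function $z=e^{\kappa x}S_I(t)f$ solves $z_t=z_{xx}-2\kappa z_x+\kappa^2z$ in $I$ and vanishes on $\partial I$. Thus $\frac12\frac{d}{dt}\|z\|_{L^2}^2=\kappa^2\|z\|_{L^2}^2-\|z_x\|_{L^2}^2$, and $\|z_x\|_{L^2}\ge\pi|I|^{-1}\|z\|_{L^2}$ by the Poincar\'e inequality.
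\end{proof}

\section{Global behaviour in arbitrary dimension}

We adapt the usual notions of population dynamics to \eqref{eq}.

\begin{defn}
Equation \eqref{eq} is {\bf dissipative} if there is $L>0$ such that $\limsup_{t\to\infty}\|u(t)\|_\infty<L$ for all solutions with initial condition in $C^+$. It is {\bf uniformly persistent} if there is $m>0$ such that $\liminf_{t\to\infty}\inf_xu(x,t)\ge m$ for all solutions with initial condition in $C_0$. It is {\bf permanent} if it has both properties.
\end{defn}

A large solution of \eqref{eq} is almost disjoint from its own translate by $\tau$. To take advantage of this fact, we define
$$\chi(a)=1-\frac a{2\tau},\qquad
k(a)=\begin{cases}\chi(a)+\frac1{2\tau},&0\le a<\tau,\\[1mm]
\chi(a)-\frac1{2\tau},&\tau\le a\le2\tau,\end{cases}
\qquad \Lambda=\frac14+\frac{7\tau}{16}.$$
Note that $\Lambda<1$ if and only if $\tau<12/7$.

\begin{lem}\label{lemS}
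Let $\tau\le2$, and let $f\in L^2(\R)$ be nonnegative, with $f(t)f(t+\tau)=0$ for a.e.\ $t$. Then
$$\int_0^{2\tau}k(a)\int_\R f(t)f(t+a)\,dt\,da\le\Lambda\int_\R f^2.$$
\end{lem}

\begin{proof}
Let $E=\{f>0\}$ and extend $k$ by zero to $(2\tau,\infty)$. From $2f(t)f(s)\le f(t)^2+f(s)^2$, the left-hand side is at most
$$\frac12\int_\R f(t)^2\Big(\int_Ek^+(|s-t|)\,ds\Big)dt.$$
Fix $t$. For a.e.\ $a\in(0,\tau)$, the set $E$ does not contain two consecutive ones among the points
$$t+a-2\tau,\qquad t+a-\tau,\qquad t+a,\qquad t+a+\tau.$$
The values of $2\tau k^+(|s-t|)$ at these points are, respectively,
$$(a-1)^+,\qquad\tau+a+1,\qquad2\tau-a+1,\qquad(\tau-a-1)^+.$$
The first and third add up to $2\tau+(1-a)^+$, and the second and fourth to $2\tau+(1-\tau+a)^+$. The fourth is smaller than the third. As $\tau\le2$, the points that lie in $E$ therefore contribute at most $2\tau+1-\min\{a,\tau-a\}$. Integrating in $a$, we get
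$$\int_Ek^+(|s-t|)\,ds\le\tau+\frac12-\frac\tau8=2\Lambda.\qedhere$$
\end{proof}

\begin{thm}\label{thmN}
If $\tau<12/7$, then \eqref{eq} is dissipative, for every $N$ and every $\Omega$.
\end{thm}

\begin{proof}
Fix $\eps\in(0,1/4]$ with $\Lambda+4\eps\tau<1$. Let $u$ be a solution, $x_0\in\overline\Omega$ and $t_0\ge2\tau+3$. The letter $C$ denotes constants that depend only on $\tau,\eps$ and $\Omega$.

Put $\zeta=1$ if $\Omega$ is bounded, and $\zeta(x)=\exp(-\eps\sqrt{1+|x-x_0|^2})$ if $\Omega=\R^N$. Then $|\nabla\zeta|\le\eps\zeta$ and $\int_\Omega\zeta\le C$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega\times\R,\zeta\,dx\,dt)$.

Let $\beta(t)=e^{\eps(t-t_0)}\beta_0(t)$, where $\beta_0$ is continuous, vanishes outside $[2\tau,t_0+1]$, equals $1$ on $[2\tau+1,t_0]$ and is affine on the two remaining intervals. The $L^2(\R)$-norms of $\beta$ and $\beta'$ are at most $C$. Define
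$$V=\beta u,\qquad F=e^{\eps(t-t_0)}u\,{\bf 1}_{[2\tau,2\tau+1]}(t),$$
so that $\beta'u\le\eps V+F$. We shall prove that
\begin{equation}\label{claim}
\|V\|\le\max\{C,\|F\|/\eps\}.
\end{equation}
For this purpose we may assume that $V\ne0$ and $\|F\|\le\eps\|V\|$.

\medskip

{\it Step 1: the linear part.} Dropping the delayed term, we have $V_t\le\Delta V+(1+\eps)V+F$. For $a\in\R$, let $V^a(x,t)=V(x,t+a)$, and consider the even functions
$$R(a)=\langle V,V^a\rangle,\qquad G(a)=\langle\nabla V,\nabla V^a\rangle.$$
The function $R$ is of class $C^1$, with $R'(a)=-\langle V_t,V^a\rangle$. Multiplying the differential inequality by $\zeta V^a\ge0$ and integrating by parts, we obtain
$$-R'(a)\le R(a)-G(a)+\eps\|\nabla V\|\,\|V\|+2\eps\|V\|^2.$$
For $a=0$ we have $R'(0)=0$, and this gives $\|\nabla V\|\le2\|V\|$. Using the inequality for both $a$ and $-a$, we conclude that
\begin{equation}\label{corr}
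|R'(a)|\le R(a)-G(a)+4\eps R(0),\qquad a\in\R.
\end{equation}
Now observe that
$$4\tau\int_0^{2\tau}\chi G\,da=\Big\|\int_0^{2\tau}\nabla V^a\,da\Big\|^2\ge0$$
and
$$\int_0^{2\tau}\!\chi|R'|\ge-\int_0^\tau\!\chi R'+\int_\tau^{2\tau}\!\chi R'
=R(0)-R(\tau)-\frac1{2\tau}\int_0^\tau\!R+\frac1{2\tau}\int_\tau^{2\tau}\!R.$$
Thus, multiplying \eqref{corr} by $\chi$ and integrating over $[0,2\tau]$,
\begin{equation}\label{corr2}
(1-4\eps\tau)R(0)\le R(\tau)+\int_0^{2\tau}k(a)R(a)\,da.
\end{equation}

{\it Step 2: the delayed term.} By \eqref{eq}, $u(t)u(t-\tau)=u+\Delta u-u_t$. We multiply this identity by $\zeta(x)\beta(t)\beta(t-\tau)$ and integrate by parts in $x$ and $t$. With $\beta^{-\tau}(t)=\beta(t-\tau)$, we get
\begin{equation}\label{seg}
R(\tau)\le\big\langle\beta^{-\tau},\,V+\eps|\nabla V|+\eps V+F\big\rangle+\big\langle(\beta^{-\tau})',V\big\rangle\le C\|V\|.
\end{equation}
Let $\widetilde V=V$ where $V>\max\{V^\tau,V^{-\tau}\}$, and $\widetilde V=0$ elsewhere. Then $\widetilde V\,\widetilde V^\tau=0$ and $(V-\widetilde V)^2\le VV^\tau+VV^{-\tau}$. Hence $\|V-\widetilde V\|^2\le2R(\tau)\le C\|V\|$, and
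$$|R(a)-\langle\widetilde V,\widetilde V^a\rangle|\le2\|V\|\,\|V-\widetilde V\|\le C\|V\|^{3/2}.$$
We apply Lemma \ref{lemS} to $\widetilde V(x,\cdot)$ for each $x$, and insert the result and \eqref{seg} in \eqref{corr2}:
$$(1-4\eps\tau-\Lambda)\|V\|^2\le C\big(\|V\|+\|V\|^{3/2}\big).$$
This proves \eqref{claim}.

\medskip

{\it Step 3: the pointwise bound.} For $t\in[t_0-2,t_0-1]$ we have $\beta(t)\ge e^{-2\eps}$. Moreover, \eqref{up} and the Cauchy--Schwarz inequality give
$$u(x_0,t_0)^2\le e^4\int_\Omega\frac{p_{t_0-t}(x_0,y)^2}{\zeta(y)}\,dy\int_\Omega\zeta\,u(t)^2\,dy\le C\int_\Omega\zeta\,u(t)^2\,dy.$$
Integrating in $t$, we find $u(x_0,t_0)\le C\|V\|$. Since $\|F\|\to0$ as $t_0\to\infty$, uniformly in $x_0$, the theorem follows from \eqref{claim}.
\end{proof}

\begin{rmk}{\rm
The same proof gives dissipativity for $\tau<12/7$ in a bounded domain with the homogeneous Dirichlet condition. Indeed, the test functions $V^a$ then vanish on the boundary, and the additional boundary term in \eqref{seg} is nonpositive.}
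\end{rmk}

Once dissipativity is available, persistence follows from a comparison with an auxiliary cooperative equation, as in \cite[Theorem 3.3]{FOS}. We use the spreading theorem of Aronson and Weinberger \cite{AW}: if $z_t=\Delta z+z(1-z)$ in $\R^N$, with $0\le z(0)\le1$ continuous and not identically zero, then $\inf_{|x|\le ct}z(x,t)\to1$ as $t\to\infty$, for every $c\in[0,2)$.

\begin{thm}\label{thmP}
If \eqref{eq} is dissipative, then it is permanent. If moreover $\Omega=\R^N$, there is $m>0$ such that every solution for which $u(0)\not\equiv0$ has compact support satisfies
\begin{equation}\label{spread}
\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)\ge m\quad(0\le c<2),\qquad
\lim_{t\to\infty}\sup_{|x|\ge ct}u(x,t)=0\quad(c>2).
\end{equation}
\end{thm}

\begin{proof}
Let $L$ be the constant in the definition of dissipativity, and $K$ the constant of Lemma \ref{lemH}. For each solution there is $t_1$ such that
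$$u_t\ge\Delta u+u(1-Ku),\qquad t\ge t_1.$$
If the initial condition is in $C_0$, then $\inf u(t_1)>0$ by \eqref{low}. Comparison with the logistic equation $z'=z(1-Kz)$ gives uniform persistence, with $m=1/K$.

If $\Omega=\R^N$ and $u(0)\not\equiv0$, then $u(t_1)\not\equiv0$ by \eqref{low}. We compare $Ku$ with the solution of $z_t=\Delta z+z(1-z)$ with $z(t_1)=\min\{Ku(t_1),1\}$, and obtain the first assertion in \eqref{spread}. If $u(0)$ vanishes for $|x|\ge\rho$, then \eqref{up} gives $u(x,t)\le C\exp\big(t-(|x|-\rho)^2/(4t)\big)$ for $t\ge1$ and $|x|\ge\rho$. This implies the second assertion.
\end{proof}

\begin{cor}
If $\tau<12/7$, then \eqref{eq} is permanent for every $N$ and every $\Omega$, and \eqref{spread} holds when $\Omega=\R^N$.
\end{cor}

\begin{rmk}{\rm
Estimates of Harnack type serve a similar purpose for the Fisher--KPP equation with competition that is nonlocal in space, see \cite{BHR}. For that equation, Hamel and Ryzhik \cite{HR} proved that solutions are bounded. The next section shows that competition which is nonlocal in time behaves differently.}
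\end{rmk}

\section{Sharp criteria on the line}

In this section $\Omega=\R$, unless otherwise stated. Let $X$ be the Brownian motion with generator $\partial_x^2$ and $X_0=0$, realized on the space of continuous paths, with law $\PP$ and filtration $(\mathcal F_s)$. We use the Feynman--Kac formula, the strong Markov property and Blumenthal's zero--one law, see \cite{KS}.

We begin with the exponential stability of the linear problems mentioned in the Introduction. The first lemma treats an interval that moves, in time $\tau$, by exactly its own length.

\begin{lem}\label{lemch}
Let $T\ge3\tau$ and let $b:[0,T]\to\R$ be continuous. Then
$$\PP\big\{b(s-\tau)\le X_s\le b(s)\ \mbox{for all }s\in[\tau,T]\big\}\le\tfrac13\,e^{4\pi-\pi T/\tau}.$$
\end{lem}

\begin{proof}
We may assume that $\ell(s):=b(s)-b(s-\tau)\ge0$ on $[\tau,T]$, since otherwise the event is empty. Put $\kappa=\sqrt{\pi/(2\tau)}$. The inequality of arithmetic and geometric means gives
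\begin{equation}\label{amgm}
\frac{\pi^2}{y^2}+\frac{\kappa y}{2\tau}+\frac{\kappa y}{2\tau}\ge3\kappa^2,\qquad y>0.
\end{equation}
By the mean value theorem, there are $s_0\in[\tau,2\tau]$ and $s_1\in[T-\tau,T]$ such that $b(s_0)$ and $b(s_1-\tau)$ are the averages of $b$ over $[\tau,2\tau]$ and $[T-2\tau,T-\tau]$, respectively. Then
\begin{equation}\label{disp}
b(s_1-\tau)-b(s_0)=\frac1\tau\int_{2\tau}^{T-\tau}\ell(s)\,ds.
\end{equation}

Fix $\eps>0$. By uniform continuity, we can divide $[s_0,s_1]$ into consecutive intervals $J_1,\dots,J_n$ and choose open intervals $I_1,\dots,I_n$ such that
$$[b(s-\tau),b(s)]\subset I_j\quad\mbox{and}\quad|I_j|\le\ell(s)+\eps\qquad\mbox{for }s\in J_j.$$
Define
$$f_0(x)=p_{s_0}(0,x)\,{\bf 1}_{\{x\le b(s_0)\}},\qquad f=S_{I_n}(|J_n|)\cdots S_{I_1}(|J_1|)f_0.$$
By the Markov property and the Cauchy--Schwarz inequality, the probability in the statement is at most
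$$\int_{b(s_1-\tau)}^\infty f\,dx\le(2\kappa)^{-1/2}e^{-\kappa b(s_1-\tau)}\|e^{\kappa x}f\|_{L^2}.$$
Since $s_0\ge\tau$, we have $\|e^{\kappa x}f_0\|_{L^2}\le(8\pi\tau)^{-1/4}e^{\kappa b(s_0)}$. Also, $(2\kappa)^{-1/2}(8\pi\tau)^{-1/4}=(4\pi)^{-1/2}<1/3$. Lemma \ref{lemD} and \eqref{disp} now bound the probability by
$$\frac13\exp\Big(\kappa^2(T-\tau)-\int_{2\tau}^{T-\tau}\Big[\frac{\pi^2}{(\ell(s)+\eps)^2}+\frac{\kappa\ell(s)}\tau\Big]ds\Big).$$
By \eqref{amgm}, the integrand is at least $3\kappa^2-\kappa\eps/\tau$. We let $\eps\to0$, and note that $\kappa^2(T-\tau)-3\kappa^2(T-3\tau)=4\pi-\pi T/\tau$.
\end{proof}

The crucial point is that an arbitrary set which avoids its own translate does no better than two such intervals. The proof uses the fact that two independent paths are interchangeable after they meet, an idea that goes back to Karlin and McGregor \cite{KM}.

\begin{lem}\label{lemB}
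Let $T\ge3\tau$ and let $B\subset\R\times[0,T]$ be a Borel set. Let $\cA$ be the set of paths $X\in C([0,T])$ such that
$$(X_s,s)\in B\ \mbox{ for a.e. }s\in(0,T),\qquad(X_s,s+\tau)\notin B\ \mbox{ for a.e. }s\in(0,T-\tau).$$
Then $\PP(\cA)\le\frac23\,e^{4\pi-\pi T/\tau}$.
\end{lem}

\begin{proof}
The set $\cA$ is Borel, by Fubini's theorem.

\medskip

{\it Step 1: paths in $\cA$ do not cross the translates of each other.} For $(y,t)\in\R\times[0,T)$, let $q(y,t)$ be the probability of the event
$$\mbox{there is $\delta>0$ such that $(y+X_r,t+r)\in B$ for a.e.\ $r\in(0,\delta)$}.$$
The function $q$ is Borel and, by Blumenthal's law, it takes only the values $0$ and $1$.

Let $X,X'$ be independent Brownian motions, put $Y_s=X_{s+\tau}$, and define
$$s_*=\inf\{s\ge0:\ Y_s=X'_s\}.$$
Both $Y$ and $X'$ are Brownian motions for the filtration generated by $X$ up to time $s+\tau$ and $X'$ up to time $s$, and $s_*$ is a stopping time for it. On $\{s_*<T-\tau\}$ they restart at time $s_*$ from the same point $y_*$. Consider, for $Z=Y$ and for $Z=X'$, the property
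$$\mbox{$(Z_s,s+\tau)\in B$ for a.e.\ $s$ in some right neighbourhood of $s_*$}.$$
By the strong Markov property, almost surely on $\{s_*<T-\tau\}$, it holds for both processes if $q(y_*,s_*+\tau)=1$, and for neither if $q(y_*,s_*+\tau)=0$. However, if $X,X'\in\cA$ and $s_*<T-\tau$, it holds for $Y$ and fails for $X'$. Hence $s_*\ge T-\tau$ for almost every pair $(X,X')\in\cA\times\cA$.

\medskip

{\it Step 2: reduction to Lemma \ref{lemch}.} Up to a null set, $\cA$ is the union of the sets $\cA^\pm=\cA\cap\{\pm X_\tau>0\}$. For $X,X'\in\cA^+$ we have $Y_0>0=X'_0$. Thus Step 1 gives
\begin{equation}\label{order}
X_{s+\tau}\ge X'_s\quad\mbox{for all }s\in[0,T-\tau],
\end{equation}
for almost every pair in $\cA^+\times\cA^+$.

Let $\cK\subset\cA^+$ be compact in $C([0,T])$, with $\PP(\cK)>0$. We replace $\cK$ by the support of the restriction of $\PP$ to $\cK$, which does not change its measure. Then the pairs satisfying \eqref{order} are dense in $\cK\times\cK$. Since \eqref{order} is a closed condition, it holds for all pairs in $\cK\times\cK$. The function $b(s)=\max_{X'\in\cK}X'_s$ is continuous, because $\cK$ is equicontinuous, and every $X\in\cK$ satisfies
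$$b(s-\tau)\le X_s\le b(s),\qquad s\in[\tau,T].$$
By Lemma \ref{lemch} and the inner regularity of $\PP$, we get $\PP(\cA^+)\le\frac13e^{4\pi-\pi T/\tau}$. The reflection $x\mapsto-x$ gives the same bound for $\cA^-$.
\end{proof}

We now transfer this linear estimate to the large solutions of \eqref{eq}.

\begin{prop}\label{prop}
Let $T\ge3\tau$ and $\theta=e^{4\pi+(1-\pi/\tau)T}$. There is $M_0=M_0(T,\tau)$ such that every solution of \eqref{eq} satisfies
$$\|u(T)\|_\infty\le\theta\max\{\|u(0)\|_\infty,M_0\}.$$
\end{prop}

\begin{proof}
Otherwise, after translations in $x$, there are solutions $u_n$ and numbers $M_n\to\infty$ such that $u_n(x,0)\le M_n$ for all $x$ and $u_n(0,T)>\theta M_n$. Put
$$v_n(x,s)=u_n(x,T-s)/M_n,\qquad0\le s\le T,$$
so that $0\le v_n\le e^T$. By the Feynman--Kac formula, the random variables
$$D_n=\frac{u_n(X_T,0)}{u_n(0,T)}\exp\Big(\int_0^T\big[1-u_n(X_s,T-s-\tau)\big]ds\Big)$$
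have expectation $1$. With $\gamma=e^T/\theta$, they satisfy
\begin{equation}\label{D1}
0\le D_n\le\gamma e^{-M_nZ_n},\qquad\mbox{where }Z_n=\int_0^{T-\tau}v_n(X_s,s+\tau)\,ds.
\end{equation}
The same formula and the Markov property give, for $s\in[0,T]$,
\begin{equation}\label{D2}
\begin{split}
\EE[D_n\,|\,\mathcal F_s]&=\frac{u_n(X_s,T-s)}{u_n(0,T)}\exp\Big(\int_0^s\big[1-u_n(X_r,T-r-\tau)\big]dr\Big)\\
&\le\gamma\,v_n(X_s,s).
\end{split}
\end{equation}

Along a subsequence, $D_n\to D$ in the weak$^*$ topology of $L^\infty(\PP)$, with $0\le D\le\gamma$ and $\EE D=1$. By Lemma \ref{lemC}, we may also assume that $v_n\to v$ a.e., where $v\ge0$ is a bounded Borel function. Since $X_s$ has a density for $s>0$, dominated convergence shows that
$$Z_n\to Z:=\int_0^{T-\tau}v(X_s,s+\tau)\,ds\quad\mbox{in }L^1(\PP).$$
From \eqref{D1} we have $D_nZ_n\le\gamma/M_n$, hence $\EE[DZ]=0$. Next, let $Z'$ be the Lebesgue measure of $\{s\in(0,T):v(X_s,s)=0\}$. From \eqref{D2},
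$$\EE[D_nZ']\le\gamma\,\EE\int_0^Tv_n(X_s,s)\,{\bf 1}_{\{v(X_s,s)=0\}}\,ds\to0,$$
hence $\EE[DZ']=0$.

Therefore $Z=Z'=0$ almost surely on $\{D>0\}$. In other words, $D$ vanishes almost surely outside the set $\cA$ that Lemma \ref{lemB} associates with $B=\{v>0\}$. It follows that
$$1=\EE D\le\gamma\,\PP(\cA)\le2/3,$$
which is absurd.
\end{proof}

\begin{thm}\label{thmU}
Let $\tau>0$ and $\sigma>1-\pi/\tau$. There is $C=C(\sigma,\tau)$ such that every solution of \eqref{eq} on $\R$ satisfies
$$\|u(t)\|_\infty\le C\big(e^{\sigma t}\|u(0)\|_\infty+e^{\sigma^+t}\big),\qquad t\ge0.$$
\end{thm}

\begin{proof}
Choose $T\ge3\tau$ so large that $\theta\le e^{\sigma T}$ in Proposition \ref{prop}. As the equation is autonomous, the proposition applies on each interval $[nT,(n+1)T]$. By induction,
$$\|u(nT)\|_\infty\le\max\big\{e^{\sigma nT}\|u(0)\|_\infty,\ e^{\sigma^+nT}M_0\big\}.$$
For the intermediate times we use \eqref{up}.
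\end{proof}

The exponent $1-\pi/\tau$ cannot be lowered when it is positive. The mechanism is a population that keeps moving away from its own past, as in the unbounded solutions of \cite{Luck,Fr1}. We include a complete proof, because we need it for all $\tau>\pi$ and with the optimal rate.

\begin{thm}\label{thmG}
Let $\tau>\pi$ and $0<\sigma<1-\pi/\tau$. There is a solution of \eqref{eq} on $\R$, periodic in $x$ and with initial condition in $C_0$, such that $\|u(t)\|_\infty\ge e^{\sigma t}$ for all $t\ge0$.
\end{thm}

\begin{proof}
Put $\ell=\sqrt{2\pi\tau}$ and $c=\ell/\tau$. Then $c<\sqrt2$, $c\ell=2\pi$ and $c^2/4+\pi^2/\ell^2=\pi/\tau$. We consider solutions of period $2\ell$ in $x$. In a moving frame, $w(\xi,t)=u(\xi+ct,t)$ solves
\begin{equation}\label{frame}
w_t=w_{\xi\xi}+cw_\xi+w\big(1-w(\xi+\ell,t-\tau)\big).
\end{equation}
Choose $a_\infty\in(0,\ell/2)$ and $\eta\in(0,1)$ such that
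\begin{equation}\label{gap}
\sigma+\eta<1-\frac{c^2}4-\frac{\pi^2}{4a_\infty^2}.
\end{equation}
For $n\ge0$ and a constant $M\ge1$ to be fixed below, define
$$a_n=a_\infty+\frac{\ell/2-a_\infty}{n+1},\qquad\delta_n=a_n-a_{n+1},\qquad\eta_n=\eta(1-2^{-n-1}),$$
$$q_n(\xi)=e^{-c\xi/2}\cos\frac{\pi\xi}{2a_n}\quad(|\xi|\le a_n),\qquad J_n=[(n-1)\tau,n\tau].$$
We shall prove by induction that
\begin{itemize}
\item[$(A_n)$] $w(\xi,t)\ge Me^{\sigma t}q_n(\xi)$ for $|\xi|\le a_n$ and $t\in J_n$;
\item[$(B_n)$] $w(\xi+\ell,t)\le\eta_n$ for $|\xi|\le a_{n+1}$ and $t\in J_n$.
\end{itemize}
The theorem then follows by taking $\xi=0$ in $(A_n)$.

As initial condition on $J_0$ we take $w=\eta/4+Me^{\sigma t}q_0(\xi)$, where $q_0$ is extended by zero to $[-\ell,\ell]$ and then periodically. Since $a_0=\ell/2$, both $(A_0)$ and $(B_0)$ hold. Moreover $w(\xi,0)\le10M$, so \eqref{up} gives
$$w\le U_n:=10Me^{(n+1)\tau}\quad\mbox{on }\R\times J_{n+1}.$$

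\medskip

{\it Step 1: choice of $M$.} For $|\xi|\le a_{n+1}$ we have $\cos(\pi\xi/(2a_n))\ge1-|\xi|/a_n\ge\delta_n/\ell$. Hence $(A_n)$ implies
\begin{equation}\label{kill}
w(\xi,t)\ge Q_n:=Me^{\sigma(n-1)\tau}\,e^{-\pi/2}\delta_n/\ell\qquad\mbox{for }|\xi|\le a_{n+1},\ t\in J_n.
\end{equation}
Let $\nu_n=\frac12\sqrt{Q_n}$. As $\delta_n$ decays only polynomially, there is $c_1>0$, independent of $n$ and $M$, such that $\nu_n\delta_{n+1}\ge c_1\sqrt M\,(n+1)$. We can therefore fix $M$ so large that
\begin{equation}\label{M}
\nu_n\ge1\quad\mbox{and}\quad2U_ne^{-\nu_n\delta_{n+1}}\le\eta\,2^{-n-2}\qquad\mbox{for all }n\ge0.
\end{equation}
From now on we assume $(A_n)$ and $(B_n)$, and work in the rectangle $\mathcal R=[-a_{n+1},a_{n+1}]\times J_{n+1}$.

\medskip

{\it Step 2: proof of $(A_{n+1})$.} By $(B_n)$ and \eqref{frame}, $w$ is a supersolution in $\mathcal R$ of the linear cooperative equation
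$$z_t=z_{\xi\xi}+cz_\xi+(1-\eta)z.$$
Since $q_n''+cq_n'=-\big(c^2/4+\pi^2/(4a_n^2)\big)q_n$ for every $n$, condition \eqref{gap} shows that $Me^{\sigma t}q_{n+1}$ is a subsolution. It vanishes for $\xi=\pm a_{n+1}$. At $t=n\tau$ it lies below $w$, by $(A_n)$ and the inequality $q_{n+1}\le q_n$. The comparison principle gives $(A_{n+1})$.

\medskip

{\it Step 3: proof of $(B_{n+1})$.} By periodicity and \eqref{kill}, the function $w(\xi+\ell,t)$ is a subsolution in $\mathcal R$ of
$$z_t=z_{\xi\xi}+cz_\xi-(Q_n-1)z.$$
We have $\nu_n^2+c\nu_n+1\le4\nu_n^2=Q_n$, so
$$\overline z(\xi)=\eta_n+U_n\big(e^{\nu_n(\xi-a_{n+1})}+e^{-\nu_n(\xi+a_{n+1})}\big)$$
is a supersolution. It dominates $w(\xi+\ell,t)$ for $\xi=\pm a_{n+1}$, and also at $t=n\tau$ by $(B_n)$. Hence it does so in $\mathcal R$. For $|\xi|\le a_{n+2}$, \eqref{M} gives
$$\overline z(\xi)\le\eta_n+2U_ne^{-\nu_n\delta_{n+1}}\le\eta_{n+1}.$$
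This is $(B_{n+1})$, and the induction is complete.
\end{proof}

The results of this section combine into the following threshold criterion.

\begin{thm}\label{thmMain}
Consider equation \eqref{eq} on $\Omega=\R$.
\begin{itemize}
\item[(i)] If $\tau<\pi$, the equation is permanent, and every solution for which $u(0)\not\equiv0$ has compact support satisfies \eqref{spread}.
\item[(ii)] If $\tau=\pi$, every solution satisfies $\|u(t)\|_\infty=O(e^{\sigma t})$ for all $\sigma>0$.
\item[(iii)] If $\tau>\pi$, the equation has unbounded solutions, and
$$\sup_{\varphi\in C_0}\ \limsup_{t\to\infty}\frac1t\log\|u(t)\|_\infty=1-\frac\pi\tau,$$
where $u$ is the solution with initial condition $\varphi$.
\end{itemize}
\end{thm}

\begin{proof}
If $\tau<\pi$, we may take $\sigma<0$ in Theorem \ref{thmU}. Hence the equation is dissipative, and (i) follows from Theorem \ref{thmP}. Assertion (ii) is contained in Theorem \ref{thmU}, and (iii) follows from Theorems \ref{thmU} and \ref{thmG}.
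\end{proof}

Solutions that depend on a single coordinate show that \eqref{eq} is not dissipative in any $\R^N$ when $\tau>\pi$. The same delays are also sufficient for unbounded growth in a suitable bounded domain.

\begin{exmp}\label{exA}{\rm
Let $\tau>\pi$, and keep the notation of the proof of Theorem \ref{thmG}. Consider the annulus $\Omega=\{\rho<|x|<\rho+1\}\subset\R^2$, where $\rho=j\ell/\pi$ and $j$ is a large integer. In polar coordinates $(r,\vartheta)$ put $\xi=\rho\vartheta-ct$, and consider solutions of period $2\ell$ in $\xi$. They satisfy \eqref{frame} with $w_{\xi\xi}$ replaced by $\alpha w_{\xi\xi}+w_{rr}+w_r/r$, where $\alpha=\rho^2/r^2\le1$.

By \eqref{gap}, there is $p>1$ such that
$$\mu:=\frac{1-\eta-\sigma}p-\frac{c^2}4-\frac{\pi^2}{4a_\infty^2}>0.$$
For $q=q_n$ and $|\xi|<a_n$, a direct computation gives
$$\alpha(q^p)''+c(q^p)'+(1-\eta-\sigma)q^p\ge p\,q^{p-2}\big[\alpha(p-1)(q')^2+(1-\alpha)c\,qq'+\mu q^2\big].$$
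The bracket is nonnegative if $(1-\alpha)^2c^2\le4\alpha(p-1)\mu$, which holds throughout $\Omega$ for large $j$. Thus $Me^{\sigma t}q_n^p$ is a subsolution for Step 2, and $\overline z$ is still a supersolution for Step 3. Neither depends on $r$, so both satisfy the Neumann condition. The induction can now be repeated with $q_n^p$ in place of $q_n$, with $U_n=10^pMe^{(n+1)\tau}$ and with $Q_n=Me^{\sigma(n-1)\tau}(e^{-\pi/2}\delta_n/\ell)^p$. It yields a solution in $\Omega$ such that $\|u(t)\|_\infty\ge e^{\sigma t}$.}
\end{exmp}

\begin{rmk}{\rm
The constant $\pi$ has a simple meaning. To escape from its past, a population moving with speed $c$ must fit in an interval of length $c\tau$. Its growth rate is then reduced by $c^2/4$ because it moves, and by $\pi^2/(c\tau)^2$ because it is confined. The minimum over $c$ of the sum of these two losses is $\pi/\tau$. Lemmas \ref{lemch} and \ref{lemB} state that no other strategy is better. For the unscaled model, the criterion is $rh<\pi$, whatever the diffusion coefficient.}
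\end{rmk}

\begin{rmk}{\rm
Some questions remain open. The first is whether solutions on $\R$ are bounded when $\tau=\pi$. The second concerns $N\ge2$. By Theorems \ref{thmN} and \ref{thmG} and Example \ref{exA}, the infimum of the delays for which dissipativity fails lies in $[12/7,\pi]$, both for $\R^N$ and for the class of all bounded planar domains. The proof of Lemma \ref{lemB} uses the order of the real line, and does not settle these cases. Finally, the solutions in Theorem \ref{thmG} are periodic in space, and we do not know whether a compactly supported initial condition on $\R$ can produce an unbounded solution when $\tau>\pi$.}
\end{rmk}

\end{document}
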